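\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Avoiding tangrams with powers of two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word in which no letter occurs an odd number of times is called a \emph{tangram}. Its \emph{cut number} tells how many cuts it takes to reassemble it into two equal words. Let $t(k)$ be the least number of letters on which arbitrarily long words can avoid all tangrams of cut number at most $k$. D\k{e}bski, Grytczuk, Pawlik, Przyby\l{}o, and \'{S}leszy\'{n}ska-Nowak proved by entropy compression that $t(k)\leqslant 1024\lceil\log_2k+\log_2\log_2k\rceil$ for $k\geqslant3$, and deduced that $t(k)=\Theta(\log_2k)$.

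We give a short elementary proof of the stronger bound $t(k)\leqslant4\lceil\log_2k\rceil+20$. The word is explicit: its $n$th letter is read off from the exponents of $2$ and $3$ in $n$. As a supplement, using a theorem of Beck, we show that $t(k)=\log_2k+(1+o(1))\log_2\log_2k$, which answers a question of the same authors in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of a generalization of Thue's theorem on square-free words. A \emph{factor} of a word is a block of its consecutive letters, and a \emph{square} is a nonempty word of the form $UU$. Thue \cite{Thue} showed in 1906 that an infinite word on three letters need not have any square among its factors.

A square, like $\mathtt{mur|mur}$, falls into two equal words after a single cut. Other words may do so after several cuts and some rearranging. For instance, the last three pieces of $\mathtt{intes|t|in|es}$ can be put together to spell the first one. This is possible precisely for \emph{tangrams}, the nonempty words that use each letter an even number of times. The \emph{cut number} $\mu(T)$ of a tangram $T$ is the smallest $k$ such that $T$ can be cut into $k+1$ nonempty pieces from which, using each piece once, one can assemble two copies of the same word. For all other words we put $\mu=\infty$. A word is \emph{$k$-tangram-free} if none of its factors has cut number at most $k$, and $t(k)$ is the smallest size of an alphabet admitting arbitrarily long $k$-tangram-free words.

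These notions are due to D\k{e}bski, Grytczuk, Pawlik, Przyby\l{}o, and \'{S}leszy\'{n}ska-Nowak \cite{DGPPS}. Their main theorem says that
\begin{equation}\label{old}
t(k)\leqslant1024\lceil\log_2k+\log_2\log_2k\rceil\qquad\text{for all }k\geqslant3.
\end{equation}
They also showed that $t(k)\geqslant\log_2(k+2)$, so that $t(k)=\Theta(\log_2k)$, that $t(1)=t(2)=3$, and that $t(k)\leqslant k+1$ for $k\geqslant4$. Later Ochem and Pierron \cite{OP} proved that $t(3)=t(4)=4$. Our main result is the following.

\begin{theorem}\label{main}
The inequality $t(k)\leqslant4\lceil\log_2k\rceil+20$ holds for all $k\geqslant1$.
\end{theorem}

For $k\geqslant3$ we have $\lceil\log_2k\rceil\geqslant2$ and $\log_2\log_2k>0$, so Theorem \ref{main} gives \eqref{old} with $14$ in place of $1024$.

The proof of \eqref{old} in \cite{DGPPS} takes a product of two words. Short tangrams are excluded by a periodic word built from Zimin words, which is analyzed by a backward induction. Long tangrams are excluded by a word on $1024$ letters, whose existence follows from an entropy compression argument that encodes all the cuts and the permutation of the pieces. We keep the product and the periodic word, for which we give a direct argument. The entropy compression is replaced by divisibility. The parity of the exponent of $2$ in $n$ forces the distance between two occurrences of a factor of length $m$ to be divisible by a power of $2$ larger than $m/4$. The parity of the exponent of $3$ does the same with a power of $3$ larger than $m/9$. As these powers are coprime, the distance exceeds $m^2/36$, and a long tangram with few cuts has no room for that.

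Several ingredients are known. Lemma \ref{repeat} below is a weak form of the Gauss factorization lemma of \cite{DGPPS}. Excluding tangrams by keeping equal factors far apart is the idea behind the bound $t(k)\leqslant k+1$ in \cite{DGPPS}, and it is used in \cite{OP} as well. The two parity sequences are the period-doubling word and its ternary analogue. Other words whose long factors repeat only at large distances were found by Beck \cite{Beck} and Cassaigne \cite{Cassaigne}; see also \cite{IOS}. The proof of Theorem \ref{main} relies on none of these results.

Problem 1 of \cite{DGPPS} asks whether $t(k)-\log_2k$ is bounded from above. It is not, and our lemmas also help to find its rate of growth.

\begin{theorem}\label{second}
There is a constant $C$ such that, for all $k\geqslant4$,
$$\log_2\log_2k-\log_2\log_2\log_2k-C\leqslant t(k)-\log_2k\leqslant\log_2\log_2k+C.$$
\end{theorem}

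Section \ref{sec-main} contains the whole proof of Theorem \ref{main}. In Section \ref{sec-second} we recall the short proof of the logarithmic lower bound and then prove Theorem \ref{second}. Two open problems are stated in the last section.

\section{Powers of two and three; proof of Theorem \ref{main}}\label{sec-main}

The \emph{distance} between two occurrences of a factor is the difference of their starting positions. For a prime $p$, let $\nu_p(n)$ be the exponent of $p$ in the positive integer $n$. We need three simple lemmas. The first says that a tangram with few cuts has a long repeated factor.

\begin{lemma}\label{repeat}
If $\mu(T)\leqslant k$, then some word of length at least $|T|/(2k)$ occurs in $T$ at two different positions.
\end{lemma}

\begin{proof}
Assemble two copies of a word $U$ from at most $k+1$ pieces of $T$. The two copies have at most $k-1$ junctions between pieces in total. Marking all of them on $U$ divides $U$ into at most $k$ parts, and the longest part has length at least $|U|/k=|T|/(2k)$. In each copy this part lies within a single piece, and these two pieces are disjoint in $T$.
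\end{proof}

The second lemma restricts the distances at which a factor can repeat.

\begin{lemma}\label{shift}
Let $p$ be a prime and let $d\geqslant1$. If $\nu_p(n)\equiv\nu_p(n+d)\pmod2$ for $m$ consecutive positive integers $n$, then $m<p^{\nu_p(d)+2}$.
\end{lemma}

\begin{proof}
Put $a=\nu_p(d)$. Among any $p^{a+2}$ consecutive positive integers there is one with $n\equiv p^{a+1}\pmod{p^{a+2}}$. It satisfies $\nu_p(n)=a+1$ and $\nu_p(n+d)=a$.
\end{proof}

For $q\geqslant1$, let $R_q=r_1r_2r_3\cdots$ be the word with $r_n=\min\{\nu_2(n),q\}$. For example, $R_3=01020103\,01020103\cdots$. Up to notation, this is the periodic word used in \cite{DGPPS}, and the third lemma is a variant of the one proved for it there.

\begin{lemma}\label{ruler}
In a nonempty factor of $R_q$ of length at most $2^q$, the largest letter occurs exactly once.
\end{lemma}

\begin{proof}
Let $v$ be the largest letter. Within the factor, it occupies exactly the positions divisible by $2^v$. If there are two such positions, then there are two at distance $2^v$, and so $v<q$. One of these two is divisible by $2^{v+1}$ and therefore carries a letter larger than $v$, a contradiction.
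\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q=2\lceil\log_2k\rceil+8$, so that $2^q\geqslant256k^2$. Define $W=w_1w_2w_3\cdots$ by
$$w_n=\bigl(\,\min\{\nu_2(n),q\},\ \ \nu_2(n)\bmod2,\ \ \nu_3(n)\bmod2\,\bigr).$$
The first coordinate determines the second unless it equals $q$. Hence $W$ uses at most $2(q+2)=4\lceil\log_2k\rceil+20$ letters.

Suppose that $W$ has a factor $T$ of length $L$ with $\mu(T)\leqslant k$. By Lemma \ref{repeat}, some word of length $m\geqslant L/(2k)$ has two occurrences in $T$, at a distance $d$ with $0<d<L$. Thus $w_n=w_{n+d}$ for $m$ consecutive values of $n$. Applying Lemma \ref{shift} to the second and to the third coordinate, and multiplying the two inequalities, we get
$$\frac{L^2}{4k^2}\leqslant m^2<2^{\nu_2(d)+2}\cdot3^{\nu_3(d)+2}\leqslant36d<36L.$$
So $L<144k^2<2^q$. By Lemma \ref{ruler}, applied to the first coordinate, some letter occurs in $T$ exactly once. This is impossible in a tangram, and therefore $W$ is $k$-tangram-free.
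\end{proof}

\section{Lower bounds and Beck words; proof of Theorem \ref{second}}\label{sec-second}

The matching logarithmic lower bound comes from \cite{DGPPS}. We include its proof for completeness.

\begin{proposition}[\cite{DGPPS}]\label{lower}
On $q$ letters, each word of length $2^q$ has a factor which is a tangram. Consequently, $t(k)\geqslant\log_2(k+2)$.
\end{proposition}

\begin{proof}
The word has $2^q+1$ prefixes, counting the empty one, so two of them agree in the parity of the number of occurrences of every letter. Deleting the shorter from the longer leaves a tangram $T$. If the word is $k$-tangram-free, then $k+1\leqslant\mu(T)\leqslant|T|-1\leqslant2^q-1$.
\end{proof}

Together with Theorem \ref{main}, this gives $t(k)=\Theta(\log_2k)$. To go further, we notice that cutting a tangram into single letters is wasteful.

\begin{lemma}\label{blocks}
If $T$ is a tangram on $q$ letters and $\ell\geqslant1$ is an integer, then $\mu(T)<|T|/\ell+\ell(q^\ell+1)$.
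\end{lemma}

\begin{proof}
Cut $T$ into blocks of length $\ell$ and a remainder shorter than $\ell$. Form as many disjoint pairs of equal blocks as possible, so that at most $q^\ell$ blocks stay unpaired. Cut the unpaired blocks and the remainder into single letters. Each letter occurs an even number of times among these, so they can be paired as well. We now have fewer than $|T|/\ell+\ell(q^\ell+1)$ pieces, grouped in pairs of equal ones. The first members of the pairs and the second members, taken in the same order, spell the same word.
\end{proof}

For the upper bound in Theorem \ref{second} we use the following consequence of the Lov\'asz Local Lemma (see also \cite[Theorem 1.2]{Pegden}).

\begin{theorem}[Beck \cite{Beck}]\label{beck}
For each $\varepsilon>0$ there are an integer $N$ and an infinite binary word in which any two occurrences of a factor of length $n>N$ are at distance greater than $(2-\varepsilon)^n$.
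\end{theorem}

\begin{proof}[Proof of Theorem \ref{second}]
We may assume that $k$ is large. All constants below are absolute.

For the lower bound, let $q=t(k)$. Proposition \ref{lower} shows that $q\geqslant\log_2k$ and that some tangram $T$ on $q$ letters has $|T|\leqslant2^q$ and $\mu(T)>k$. Take $\ell=\lfloor q/(2\log_2q)\rfloor$, so that $q^\ell\leqslant2^{q/2}$. By Lemma \ref{blocks},
$$k<\frac{2^q}{\ell}+\ell\,(2^{q/2}+1)=O\!\left(\frac{2^q\log_2q}{q}\right).$$
Hence $q\geqslant\log_2k+\log_2(q/\log_2q)-O(1)$. Since $q\geqslant\log_2k$ and $x/\log_2x$ increases for $x\geqslant3$, the lower bound follows.

For the upper bound, fix $N$ and a word $B$ given by Theorem \ref{beck} for $\varepsilon=1/2$, written with two new letters. Let $q\geqslant1$. The letter $0$ occupies exactly the odd positions of $R_q$. Replace its occurrences by the successive letters of $B$, and call the resulting word $V$. It uses $q+2$ letters.

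Suppose that $V$ has a factor $T$ of length $L$ with $\mu(T)\leqslant k$. By Lemma \ref{repeat}, a word of length $m\geqslant L/(2k)$ occurs twice in $T$, at a distance $d$ with $0<d<L$. Each letter of $V$ determines the parity of its position, so $d$ is even. Reading the odd positions only, we find a factor of $B$ of length at least $\lfloor m/2\rfloor$ that repeats at distance $d/2$. Thus $\lfloor m/2\rfloor\leqslant\max\{N,\log_{3/2}L\}$, and as $L\geqslant2$ we obtain $L\leqslant ck\log_2L$ for a constant $c$. Since $\log_2L\leqslant2\sqrt L$, this gives first $L\leqslant4c^2k^2$ and then $L\leqslant c'k\log_2k$, where the constant $c'\geqslant1$ does not depend on $q$.

Now choose $q=\lceil\log_2(c'k\log_2k)\rceil$. Then $L\leqslant2^q$, and Lemma \ref{ruler} shows that some letter occurs in $T$ exactly once, a contradiction. Hence $t(k)\leqslant q+2=\log_2k+\log_2\log_2k+O(1)$.
\end{proof}

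\section{Closing remarks}

We end with two questions. The bounds in Theorem \ref{second} still differ by a triple logarithm, and it would be interesting to know which of them is closer to the truth.

\begin{problem}
Is $t(k)=\log_2k+\log_2\log_2k-\log_2\log_2\log_2k+O(1)$?
\end{problem}

The word $W$ of Section \ref{sec-main} is given by a formula, whereas the word $V$ of Section \ref{sec-second} inherits the probabilistic origin of Beck's theorem.

\begin{problem}
Find an equally explicit infinite $k$-tangram-free word on $\log_2k+\log_2\log_2k+O(1)$ letters.
\end{problem}

\end{document}
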